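\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\TB}{\overline{\mathrm{tb}}}
\newcommand{\lk}{\mathrm{lk}}

\title{The $L$-space conjecture and the\\ Thurston--Bennequin number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lidman and Sivek conjectured that an $L$-space knot $K$ of genus $g$ has maximal Thurston--Bennequin number $2g-1$. We show that this equality holds if and only if an explicit toroidal three-manifold $W(K)$ has a symplectic filling with $b_2^+>0$. As a consequence, the conjecture of Lidman and Sivek follows from the $L$-space conjecture. We also prove the equality for every hyperbolic, fibered, strongly quasipositive knot whose pseudo-Anosov flow satisfies a finite set of inequalities between linking numbers.
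\end{abstract}

\section{Introduction and main results}

For a knot $K\subset S^3$ of genus $g$, Bennequin \cite{Ben} proved that the largest Thurston--Bennequin number of a Legendrian representative in the standard contact structure satisfies
$$\TB(K)\leq 2g-1.$$
A knot is an \emph{$L$-space knot} if some positive surgery on it is a Heegaard Floer $L$-space. Lidman and Sivek \cite{LS} conjectured that Bennequin's bound is attained by every $L$-space knot. They checked this for Berge knots, and showed that it is inherited by those cables which are again $L$-space knots. The bound is also attained by positive knots \cite{HS,LS}, but not every $L$-space knot is the closure of a positive braid \cite{BK}. In general an $L$-space knot is fibered and strongly quasipositive \cite{Ni,Hed}, which for nontrivial $K$ only gives $\TB(K)\geq 0$ (see \cite{LS}).

All these cases start from a diagram of the knot. We give two ways of finding the Legendrian representative which need no diagram.

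In the first part of the paper we associate with $K$ a closed three-manifold $W(K)$. It is obtained by surgery on $K$ and two of its meridians, with coefficients $2g-2$, $-2$ and $-2$. Equivalently, the twisted $I$-bundle over the Klein bottle is glued to the exterior of $K$, with its regular fiber going to the meridian and its rational longitude going to the slope $2g-1$.

\begin{thm}\label{thm:main}
Let $K$ be a nontrivial $L$-space knot of genus $g$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\TB(K)=2g-1$.
\item[\rm(2)] Some contact structure on $W(K)$ has a weak symplectic filling with $b_2^+>0$.
\item[\rm(3)] Some contact structure on $W(K)$ has a contact invariant with nonzero image in the reduced group $HF^+_{\mathrm{red}}(-W(K))$.
\end{enumerate}
They all hold if $W(K)$ has a co-oriented taut foliation.
\end{thm}

The $L$-space conjecture \cite{BGW,Juh} says that three properties of an irreducible rational homology sphere are equivalent: not being an $L$-space, having a left-orderable fundamental group, and having a co-oriented taut foliation. By the work of Boyer, Gordon and Hu \cite{BGH}, the manifold $W(K)$ has the first two.

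\begin{cor}\label{cor:implies}
The $L$-space conjecture implies the conjecture of Lidman and Sivek. It is enough to assume, for irreducible toroidal rational homology spheres, either that those which are not $L$-spaces have co-oriented taut foliations, or that those with left-orderable fundamental group do.
\end{cor}

Thus a single $L$-space knot for which a polynomial or homological upper bound on $\TB$ is less than $2g-1$ would disprove both of these implications. For recent constructions of taut foliations on surgeries, and their relation to contact structures, see \cite{Nie,MZ}.

In the second part we drop the Floer-theoretic hypothesis and use the monodromy. Suppose that $K$ is hyperbolic and fibered. Its complement carries the suspension flow of a pseudo-Anosov map. Let $\sigma_1,\dots,\sigma_m$ be the singular orbits, oriented by the flow, and let $p_i\geq 3$ be the number of prongs along $\sigma_i$. Orient $K$ so that closed orbits link it positively. On the exterior $M$ of the link $K\cup\sigma_1\cup\dots\cup\sigma_m$ consider the class
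\begin{equation}\label{eq:omega}
\omega=\lk(\,\cdot\,,K)-\sum_{i=1}^m(p_i-2)\,\lk(\,\cdot\,,\sigma_i)\in H^1(M;\Z).
\end{equation}

\begin{thm}\label{thm:flow}
Let $K$ be a hyperbolic, fibered, strongly quasipositive knot of genus $g$. If $\omega$ and $\lk(\,\cdot\,,K)$ lie in the same open fibered cone of the Thurston norm of $M$, then $\TB(K)=2g-1$.
\end{thm}

By a theorem of Fried \cite{Fr1,Fr2}, the hypothesis says that $\omega$ is positive on a finite list of closed orbits, which may be read from a Markov partition. It holds automatically if there are no singular orbits.

We do not prove the conjecture of Lidman and Sivek unconditionally. Theorem~\ref{thm:main} and Theorem~\ref{thm:flow} each reduce it to a different statement, and we have not established either statement for all $L$-space knots.

The proof of Theorem~\ref{thm:main} combines the surgery triangle method of Lisca and Stipsicz \cite{LiSt}, the analysis of Seifert fibered spaces by Etnyre and Honda \cite{EH}, and the bypass relation of Honda, Kazez and Mati\'c \cite{HKM2}. The proof of Theorem~\ref{thm:flow} uses Schwartzman's averaging argument \cite{Sch}, the construction of Thurston and Winkelnkemper \cite{TW}, and a smoothing of pseudo-Anosov maps in the spirit of Gerber and Katok \cite{GK}.

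\section{Construction of the manifold $W(K)$}\label{sec:W}

Floer homology is taken with coefficients in $\Z/2$. Contact structures are positive and co-oriented. In Sections \ref{sec:W}--\ref{sec:surgery}, $K$ is a nontrivial $L$-space knot and $n=2g-1$. Recall that $S^3_r(K)$ is an $L$-space for every rational $r\geq n$ \cite{OS-rational}.

Let $U$ be a tubular neighborhood of $K$ and let $X$ be the closure of its complement. Write $\mu,\lambda$ for the meridian and the Seifert longitude on $\partial X$. Choose two parallel meridians $\mu_1,\mu_2$ of $K$ inside $U$, with $\lk(K,\mu_i)=1$. Let $Y(a,b,c)$ be the result of surgery on $K\cup\mu_1\cup\mu_2$ with coefficients $a,b,c$, and put
$$W=W(K)=Y(n-1,-2,-2),\qquad W'=Y(n,-2,-2).$$
The linking matrices give $|H_1(W)|=4n$ and $|H_1(W')|=4n+4$.

Write $W=X\cup N$, where $N$ is the result of the surgery in $U$. The meridian circles of $K$ define a Seifert fibration of $N$ over a disk, with two singular fibers of multiplicity two. These are the cores of the solid tori $V_1,V_2$ which replace the neighborhoods of $\mu_1,\mu_2$. So $N$ is the twisted $I$-bundle over the Klein bottle.

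Let $x_i\subset\partial V_i$ be the meridian of $\mu_i$, and let $h$ be the regular fiber. Then $h$ is the Seifert longitude of $\mu_i$ on $\partial V_i$, and it is $\mu$ on $\partial X$. The Seifert longitude on a small torus around $K$ is homologous, in the complement of the link in $U$, to $\lambda+x_1+x_2$. The surgery on $K$ therefore gives the relation
\begin{equation}\label{eq:relation}
x_1+x_2-h=-(\lambda+n\mu)\qquad\text{in }H_1\big(N-(V_1\cup V_2)\big).
\end{equation}
Since $2x_i=h$ in $H_1(N)$, the rational longitude of $N$ is the slope $n$.

Both $X$ and $N$ are irreducible with incompressible boundary, so $W$ is irreducible and toroidal. Boyer, Gordon and Hu show that the slope $2g-1$ of a nontrivial knot in $S^3$ is detected both by left-orders and by Heegaard Floer homology \cite[Section 1]{BGH}. They also show that attaching $N$, with its rational longitude along such a slope, gives a manifold with the corresponding property. Hence:

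\begin{prop}[\cite{BGH}]\label{prop:BGH}
The manifold $W$ is not an $L$-space, and $\pi_1(W)$ is left-orderable.
\end{prop}

Raising the first surgery coefficient by one changes the situation.

\begin{lem}\label{lem:Lspace}
The manifold $W'$ is an $L$-space. It is obtained from $W$ by surgery on a regular fiber of $N$, with coefficient $-1$ relative to the framing given by the fibration.
\end{lem}

\begin{proof}
Vary the coefficient of $\mu_1$. The manifold $W'$ forms a surgery triad with
$$Y(n,\infty,-2)=S^3_{n+1/2}(K)\quad\text{and}\quad Y(n,-1,-2)=S^3_{n+3/2}(K).$$
These are $L$-spaces, and their first homology groups have orders $2n+1$ and $2n+3$. The sum of the orders is $|H_1(W')|$, so $W'$ is an $L$-space by \cite[Proposition 2.1]{OS-lens}.

A regular fiber with its fibration framing is a third meridian of $K$ with its Seifert framing. Blowing down a $(-1)$-framed meridian raises the coefficient of $K$ by one.
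\end{proof}

We now collect the facts about the contact invariant that will be needed. A contact structure $\xi$ on a closed three-manifold $Y$ has an invariant $c(\xi)\in\widehat{HF}(-Y)$, with image $c^+(\xi)\in HF^+(-Y)$. It vanishes if $\xi$ is overtwisted \cite{OS-contact}. The group $HF^+_{\mathrm{red}}$ is the quotient of $HF^+$ by the image of a high power of the $U$-action. Let us say that $\xi$ is \emph{reduced} if $c^+(\xi)$ has nonzero image in $HF^+_{\mathrm{red}}(-Y)$.

\begin{enumerate}
\item[(F1)] Let $Y$ be a rational homology sphere. If $\xi$ has a weak filling with $b_2^+>0$, or a weak semi-filling with disconnected boundary, then $\xi$ is reduced \cite[Theorem 4.2]{OS-genus}. The argument there applies modulo $2$, since it rests on an invariant of closed symplectic manifolds being $\pm1$. If $Y$ has a co-oriented taut foliation, it has a contact structure with such a semi-filling \cite{ET,Bow,KR}.

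\item[(F2)] If $(Y_-,\xi_-)$ is obtained from $(Y,\xi)$ by Legendrian surgery, then the cobordism map $HF^+(-Y_-)\to HF^+(-Y)$ takes $c^+(\xi_-)$ to $c^+(\xi)$. If $(Y_+,\xi_+)$ is obtained by contact $(+1)$-surgery on a Legendrian knot, and $Y_0$ by surgery on the same knot with its contact framing, then there is an exact sequence
$$HF^+(-Y_0)\longrightarrow HF^+(-Y)\longrightarrow HF^+(-Y_+)$$
whose second map takes $c^+(\xi)$ to $c^+(\xi_+)$. All these maps commute with the $U$-action \cite{OS-contact,LiSt}.

\item[(F3)] An $S^1$-invariant contact structure on $D^2\times S^1$ is described by the set of points of $D^2$ over which the circles are Legendrian. Suppose that $\xi_0,\xi_1,\xi_2$ agree outside a solid torus $D^2\times S^1\subset Y$ and are $S^1$-invariant on it. Suppose also that their sets are the three systems of three parallel chords on the same six endpoints. Then
$$c(\xi_0)+c(\xi_1)+c(\xi_2)=0.$$
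This is the bypass relation in the sutured Floer homology of the solid torus, followed by the contact gluing map \cite{HKM2,Mat,JZ}.
\end{enumerate}

The $U$-action is surjective on $HF^+(-W')$ by Lemma~\ref{lem:Lspace}. We will use the following consequence twice:
\begin{equation}\label{eq:star}
\begin{minipage}{0.84\textwidth}
If $\xi$ is a reduced contact structure on $W$, then $c^+(\xi)$ is not in the image of any map $HF^+(-W')\to HF^+(-W)$ which commutes with the $U$-action.
\end{minipage}
\end{equation}

\section{A convex torus of slope $2g-1$}\label{sec:torus}

Suppose that $W$ has a reduced contact structure $\xi$. In particular $\xi$ is tight. We use the theory of convex surfaces as presented in \cite{Hon}.

\begin{lem}\label{lem:nozero}
There is no Legendrian knot in $(W,\xi)$ which, with its contact framing, is isotopic to a regular fiber of $N$ with the fibration framing.
\end{lem}

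\begin{proof}
Legendrian surgery on such a knot would give $W'$, by Lemma~\ref{lem:Lspace}. Then (F2) would contradict \eqref{eq:star}.
\end{proof}

\begin{lem}\label{lem:torus}
There is a convex torus in $(W,\xi)$ which is isotopic to $\partial X$ and whose dividing curves have slope $n$.
\end{lem}

\begin{proof}
The meridian of $V_i$ is $m_i=-2x_i+h$. The longitudes of $V_i$ are the curves
$$d_i(t)=t\,x_i-\tfrac{t+1}{2}\,h,\qquad t\text{ odd}.$$
With $x_i\cdot h=1$ we have
\begin{equation}\label{eq:coords}
m_i\cdot d_i(t)=1,\qquad d_i(t)-m_i=d_i(t+2),\qquad -h=t\,m_i+2\,d_i(t).
\end{equation}
Consider a Legendrian link isotopic to the union of the two singular fibers, with contact framings $d_1(t_1)$ and $d_2(t_2)$. By \eqref{eq:coords}, lowering the $i$-th contact framing by one raises $t_i$ by two. After an isotopy we may assume that $V_i$ is a standard neighborhood of the $i$-th component. Its boundary is convex, with two dividing curves parallel to $d_i(t_i)$.

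Inside $V_i$ there are boundary-parallel convex tori with dividing curves parallel to $a\,m_i+b\,d_i(t_i)$, for every $a/b<0$ \cite{Hon}. If $t_i<0$, then by \eqref{eq:coords} one of them has dividing curves parallel to $h$. A Legendrian divide on it would contradict Lemma~\ref{lem:nozero}. Hence $t_1,t_2\geq 1$ for every such link, and we may choose one for which $t_1+t_2$ is minimal.

Give $\partial V_1$ and $\partial V_2$ Legendrian rulings parallel to $h$. Let $A\subset N$ be a convex annulus, isotopic to a vertical one, which joins a ruling curve on $\partial V_1$ to one on $\partial V_2$. Its dividing set has $2t_i$ endpoints on $\partial V_i$. We claim that no dividing arc has both endpoints on $\partial V_i$.

Suppose that there is such an arc and that $t_i=1$. Then no dividing arc runs across $A$, so a core circle of $A$ misses the dividing set. There are dividing arcs on both sides of this circle. The Legendrian realization principle makes it Legendrian, with contact framing given by $A$. This contradicts Lemma~\ref{lem:nozero}.

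Suppose instead that $t_i\geq 3$. An outermost such arc gives a bypass for $V_i$, attached along the ruling curve $t_im_i+2d_i(t_i)$ and disjoint from the other solid torus. Since $t_i/2\geq 1$, the Twist Number Lemma \cite[Lemma 4.4]{Hon} lets us raise the contact framing of the $i$-th component by one. This contradicts minimality, and the claim follows.

So $t_1=t_2=t$, and the dividing set of $A$ consists of $2t$ parallel arcs running across it. Let $T$ be the convex torus obtained by cutting $\partial V_1\cup\partial V_2$ along $\partial A$, inserting two parallel copies of $A$, and rounding the edges. It is isotopic to $\partial N=\partial X$. When its dividing curves are oriented coherently,\footnote{That is, all in the same direction on $T$.} they represent the class
$$2\big(d_1(t)+d_2(t)+h\big).$$
Here the term $h$ comes from the edge rounding, and it depends only on the contact structure near $A$. Its sign may be read from the model $\ker(\cos tz\,dx-\sin tz\,dy)$ on $\R^2\times S^1$. In that model, two vertical solid tori with dividing curves $tx_1-h$ and $tx_2-h$ are joined by such an annulus to form a solid torus with dividing curves $t(x_1+x_2)-h$.

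The class above is $2t(x_1+x_2-h)$. By \eqref{eq:relation}, $T$ has $2t$ dividing curves of slope $n$.
\end{proof}

The number of dividing curves may not be reducible by an isotopy of $T$. We reduce it by changing the contact structure.

\begin{prop}\label{prop:two}
If $W$ has a reduced contact structure, then it has a reduced contact structure for which some convex torus isotopic to $\partial X$ has exactly two dividing curves, of slope $n$.
\end{prop}

\begin{proof}
Consider all pairs $(\xi,T)$, where $\xi$ is reduced and $T$ is as in Lemma~\ref{lem:torus}. Choose one for which the number $2t$ of dividing curves is minimal, and suppose that $t\geq 2$.

After putting $T$ in standard form, it has a neighborhood with coordinates $(y,z,\theta)\in S^1\times[-1,1]\times S^1$ in which
$$\xi=\ker(\cos ty\,dz+\sin ty\,d\theta).$$
The $\theta$-circles have slope $n$, and $\xi$ is invariant under their rotation. They are Legendrian exactly over $2t$ parallel arcs which run across the annulus $A_0=S^1\times[-1,1]$.

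Choose a disk $D$ in the interior of $A_0$ which meets three consecutive arcs, in one chord each, and misses the others. Replace these chords by either of the other two systems of three parallel chords. This gives contact structures $\xi_1$ and $\xi_2$ on $W$. By (F3), $c^+(\xi)=c^+(\xi_1)+c^+(\xi_2)$, so one of them is reduced.

In both new systems, one chord joins two of the three upper endpoints, one joins two of the three lower endpoints, and only the third runs from top to bottom. There is therefore a core circle of $A_0$ which crosses the new arcs transversely in $2t-2>0$ points. The torus over this circle is convex and isotopic to $T$. Its dividing curves are the $\theta$-circles over the crossing points. This contradicts the minimality of $t$.
\end{proof}

\section{Legendrian representative; surgery computation}\label{sec:surgery}

\begin{prop}\label{prop:legendrian}
If $W$ has a reduced contact structure, then $\TB(K)=n$.
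\end{prop}

\begin{proof}
Take $\xi$ and $T$ from Proposition~\ref{prop:two}, and put $T$ in standard form with rulings parallel to $\mu$. Let $T\times[0,1]$ be an invariant neighborhood. After an isotopy we may assume that it lies in $X$, with $T\times\{1\}=\partial X$.

Let $L$ be a ruling curve on $T\times\{1\}$, and let $\Lambda$ be a Legendrian divide on $T\times\{0\}$. The curve $L$ meets the dividing set twice, so its contact framing is $-1$ relative to the torus. The contact framing of $\Lambda$ agrees with the torus framing.

Let $(Z,\xi_Z)$ be the result of contact $(+1)$-surgery on $L$. By Lemma~\ref{lem:Lspace}, surgery on $L$ with its contact framing gives $W'$. The exact sequence in (F2) is thus
$$HF^+(-W')\longrightarrow HF^+(-W)\longrightarrow HF^+(-Z).$$
By \eqref{eq:star}, $c^+(\xi)$ is not in the image of the first map. So $c^+(\xi_Z)\neq0$, and $\xi_Z$ is tight.

Smoothly, $Z$ is the surgery on $L\subset\partial X$ with the torus framing. This surgery turns $\partial X$ into a sphere. One side of the sphere is $X$ with a $2$-handle attached along $\mu$. Call it $B$. It is the complement of an open ball in $S^3$, with the orientation of $S^3$. The knot $\Lambda$ lies in the interior of $B$ and is not affected by the surgery. As a curve of slope $n$ on a torus parallel to $\partial X$, it has the knot type of $K$, and its torus framing is $n$.

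Perturb $\partial B$ to be convex. Since $\xi_Z$ is tight, Eliashberg's uniqueness theorem \cite{El92} gives a contact embedding of $B$ in the standard $S^3$. The image of $\Lambda$ is a Legendrian representative of $K$ with $\tb=n$. Bennequin's inequality gives the opposite bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (1) holds. Take a Legendrian representative of $K$ with $\tb=n$, together with two small Legendrian meridians with $\tb=-1$. Legendrian surgery on this link gives $W$, and its trace is a Stein filling \cite{El90}. The intersection form is
$$\begin{pmatrix} n-1&1&1\\ 1&-2&0\\ 1&0&-2\end{pmatrix},$$
and the vector $(2,1,1)$ has square $4n>0$. This proves (2).

By (F1), either (2) or the existence of a co-oriented taut foliation implies (3). By Proposition~\ref{prop:legendrian}, (3) implies (1).
\end{proof}

Corollary~\ref{cor:implies} now follows from Proposition~\ref{prop:BGH}. The unknot needs no argument, since it has $\TB=-1$.

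\section{Flows with positive rotation}\label{sec:rotation}

From now on $K$ is any fibered, strongly quasipositive knot of genus $g$. Its open book supports the standard contact structure on $S^3$ \cite{Hed}. Let $\theta:S^3-K\to S^1$ be the fibration. Near $K$ we use positively oriented cylindrical coordinates $(r,\theta,\phi)$, with $\phi$ increasing along $K$.

Call a smooth nowhere vanishing vector field $V$ on $S^3$ \emph{adapted} if it has the following properties:
\begin{itemize}
\item it preserves a volume form;
\item $d\theta(V)>0$ away from $K$;
\item near $K$ it is a combination of $\partial_\theta$ and $\partial_\phi$ with positive constant coefficients.
\end{itemize}

Orient the plane bundle $\nu=TS^3/\R V$ so that $V$ followed by a positive basis of $\nu$ is a positive basis of $TS^3$. Choose a trivialization of $\nu$. The linearized flow acts on the rays in $\nu$. If a ray at $x$ has angle $a\in\R$, let $a_s(x,a)\in\R$ be the angle of its image after time $s$, followed continuously from $a_0=a$. We say that $V$ has \emph{positive rotation} if there is $T>0$ such that
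$$a_T(x,a)>a\qquad\text{for all }(x,a)\in S^3\times\R .$$

\begin{lem}\label{lem:tangent}
If $V$ is adapted and has positive rotation, then it is tangent to a contact structure $\xi$ for which $K$ is Legendrian with $\tb=2g-1$.
\end{lem}

\begin{proof}
Define
$$u(x,a)=\int_0^T a_s(x,a)\,ds .$$
Then $\partial u/\partial a>0$ and $u(x,a+2\pi)=u(x,a)+2\pi T$. So the zero set of $u$ is the graph of a smooth function $S^3\to\R$. This function determines a field of rays $\ell$ in $\nu$. Let $\xi$ be the plane field spanned by $V$ and $\ell$.

The derivative of $u$ along the lifted flow is $a_T-a>0$. In other words, the rays carried by the flow cross $\ell$ counterclockwise and with nonzero speed. Take a positively oriented flow box $(x,y,t)$ with $V=\partial_t$. There $\ell$ has an angle $\beta$ with $\partial_t\beta<0$, and $\xi$ is the kernel of $\alpha=\sin\beta\,dx-\cos\beta\,dy$. Since
$$\alpha\wedge d\alpha=-\partial_t\beta\;dx\wedge dy\wedge dt,$$
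$\xi$ is a positive contact structure.

The knot $K$ is an orbit of $V$, so it is Legendrian, and its contact framing is $\ell$. Let $F$ be a page with a thin collar of its boundary removed. Then $\nu|_F\cong TF$ as oriented bundles, and $\ell$ is a nowhere vanishing section. By the Poincar\'e--Hopf theorem, $\ell$ winds $-\chi(F)=2g-1$ times along $\partial F$ relative to the normal of $\partial F$ in $F$. That normal gives the Seifert framing.
\end{proof}

\begin{lem}\label{lem:tight}
A contact structure $\xi$ which is tangent to an adapted vector field $V$ is tight.
\end{lem}

\begin{proof}
Write $\xi=\ker\alpha$, and choose a $1$-form $\eta$ with $\eta(V)>0$. For small $s>0$, the plane field $\xi'=\ker(\alpha+s\eta)$ is a contact structure isotopic to $\xi$, and $V$ is positively transverse to it. We will show that $\xi'$ is weakly fillable.

Let $\Omega$ be the contraction of $V$ with a positive invariant volume form. This is a closed $2$-form. It is positive on $\xi'$ and on the interior of each page. Write $\Omega=d\gamma_0$. By Stokes' theorem $\int_K\gamma_0>0$, so after adding an exact form we may assume that $\gamma_0(\partial_\phi)>0$ along $K$.

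Choose $r_1>0$ so small that, for $r\leq r_1$, we have $\gamma_0(\partial_\phi)>0$ and $\partial_\phi$ is positively transverse to $\xi'$. Let $f(r)$ be nondecreasing, equal to $r^2$ near $0$ and constant for $r\geq r_1$. Extend it over $S^3$ by this constant, and put $\gamma=\gamma_0+Cf\,d\theta$. Then
\begin{align*}
d\gamma&=\Omega+Cf'\,dr\wedge d\theta,\\
\gamma\wedge d\gamma&=\gamma_0\wedge\Omega+C\big(f\,d\theta\wedge\Omega+f'\,\gamma_0\wedge dr\wedge d\theta\big).
\end{align*}
Both terms in the parentheses are nonnegative. The first is positive away from $K$ and the second is positive near $K$. So $\gamma$ is a contact form for large $C$.

The form $\gamma$ is positive on $K$, and $d\gamma$ is positive on the pages. Hence $\ker\gamma$ is supported by the open book, and it is isotopic to the standard structure. It follows that $(S^3,\gamma)$ is the boundary of a star-shaped domain in $\R^4$ with its standard Liouville form. The symplectic form of this domain restricts to $d\gamma$.

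By the choice of $r_1$, the form $f'\,dr\wedge d\theta$ is nonnegative on $\xi'$. So $d\gamma$ is positive on $\xi'$, and the domain is a weak filling of $\xi'$. Weakly fillable structures are tight \cite{El-fill}.
\end{proof}

The tight contact structure on $S^3$ is unique up to isotopy \cite{El92}. The two lemmas therefore give:

\begin{prop}\label{prop:rotation}
If a fibered, strongly quasipositive knot $K$ of genus $g$ has an adapted vector field with positive rotation, then $\TB(K)=2g-1$.
\end{prop}

\section{Pseudo-Anosov monodromy; rotation computation}

Assume now the hypotheses of Theorem~\ref{thm:flow}. We modify the suspension flow near $K$ and near the singular orbits, and show that the result has positive rotation.

Since the open book of $K$ supports a tight contact structure, its fractional Dehn twist coefficient is positive \cite{HKM1}. For a hyperbolic fibered knot in $S^3$ it is then equal to $1/k$, where $k$ is the number of prongs at the puncture \cite{GO,Gab}. Thus the degeneracy locus on the torus around $K$ is a single curve in the class $\lambda+k\mu$.

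Regard $M$ as the manifold obtained by blowing up $K$ and the orbits $\sigma_i$ to tori. Let $V_0$ be the suspension vector field on $M$. Let $E$ be the unstable line field, which is tangent to the fibers. Each boundary torus has a collar $\{0\leq r\leq r_0\}$ with local coordinates $(r,\vartheta,t)$. Here $t$ is the suspension parameter, and $(r,\vartheta)$ are polar coordinates on a flat cone of angle $p_i\pi$ or $k\pi$. The angle $\vartheta$ is well defined modulo $\pi$ on the whole collar. With $x=r\cos\vartheta$ and $y=r\sin\vartheta$ we have
$$E=\R\,\partial_x,\qquad V_0=\partial_t+Z,\qquad Z=\kappa\,(x\,\partial_x-y\,\partial_y),$$
where $\kappa$ is the logarithm of the dilatation. In polar coordinates, $Z$ extends smoothly to $r=0$. It is the Hamiltonian vector field of a constant multiple $H$ of $r^2\sin2\vartheta$.

Fix a smooth nondecreasing function $b$ which is $0$ on $[0,1]$, positive on $(1,\infty)$, and equal to $1$ on $[2,\infty)$. For $0<2\epsilon<r_0$, let $Z_\epsilon$ be the Hamiltonian vector field of $b(r/\epsilon)H$. Replace $V_0$ by $\partial_t+Z_\epsilon$ in each collar. The new vector field preserves volume, and it equals $\partial_t$ where $r\leq\epsilon$.

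It extends smoothly over each $\sigma_i$, using $(r,2\vartheta/p_i)$ as polar coordinates on a transverse disk. Near $K$, remove the region $r<\epsilon/2$ and fill in a solid torus to recover $S^3$. On the boundary of this solid torus the flow is linear, with closed orbits in the class $\lambda+k\mu$. We extend it by a positive constant multiple of $\partial_\phi+k\,\partial_\theta$. We extend the volume form so that it is invariant under $\partial_\phi$ and $\partial_\theta$. This gives an adapted vector field $V_\epsilon$ on $S^3$.

Let $M_\epsilon\subset S^3$ be the complement of the open solid tori $\{r<\epsilon\}$. It is compact and invariant under the flow of $V_\epsilon$. Over $M_\epsilon$ we identify $\nu$ with the tangent planes of the fibers. Let
$$\Theta:M_\epsilon\to\R/\pi\Z$$
be the angle of $E$ in a trivialization of $\nu$ defined over all of $S^3$. We take this trivialization to be orthonormal over $M_\epsilon$ for the flat metrics on the fibers.

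\begin{lem}\label{lem:class}
The map $\Theta$ represents the class $\omega$ of \eqref{eq:omega}.
\end{lem}

\begin{proof}
It is enough to evaluate on meridians. In each collar, the angle from the radial direction to $E$ is $-\vartheta$ modulo $\pi$. Along a positively oriented meridian, the radial direction turns by $2\pi$ relative to a trivialization which extends over the meridian disk.

Along the meridian of $\sigma_i$ the coordinate $\vartheta$ increases by $p_i\pi$. So $\Theta$ changes by $(2-p_i)\pi$.

On the torus around $K$, the coordinate $\vartheta$ changes by $-k\pi$ along $\lambda$, because the boundary of the fiber runs clockwise around the puncture. It does not change along $\lambda+k\mu$. So it increases by $\pi$ along $\mu$, and $\Theta$ changes by $2\pi-\pi=\pi$. These values agree with \eqref{eq:omega}.
\end{proof}

\begin{lem}\label{lem:positive}
For small $\epsilon$, the vector field $V_\epsilon$ has positive rotation.
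\end{lem}

\begin{proof}
By hypothesis and Fried's theorem \cite{Fr1,Fr2}, the class $\omega$ is dual to a cross section of the flow of $V_0$ on $M$. So there are a smooth map $\Theta_0:M\to\R/\pi\Z$ representing $\omega$ and a constant $c>0$ such that
$$d\Theta_0(V_0)\geq c .$$
On each collar we may write $d\Theta_0=A\,d\vartheta+B\,dt+dv$, with constants $A,B$ and a bounded real function $v$. Evaluating on a closed orbit with $r=0$ and $\vartheta\in\pi\Z$ gives $B\geq c$. None of these data depend on $\epsilon$. In what follows, $C$ denotes constants which are independent of $\epsilon$.

Consider an orbit segment of $V_\epsilon$ in $M_\epsilon$, of duration $T$. Call a maximal subsegment contained in one of the regions $\{r\leq2\epsilon\}$ a \emph{visit}.

The rays $\vartheta\in\frac{\pi}{2}\Z$ are invariant under $Z_\epsilon$. In a quadrant between two of them, and for $r>\epsilon$, the $\vartheta$-component of $Z_\epsilon$ has the sign of $-\sin 2\vartheta$, because $b(r/\epsilon)r^2$ has positive derivative. The $r$-component has the sign of $\cos2\vartheta$. We draw three conclusions.

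First, an orbit which leaves $\{r\leq 2\epsilon\}$ goes out to $r=r_0$ before it can begin another visit. Since $|\dot r|\leq\kappa r$ on the way, consecutive visits are separated by a time of at least
$$\tau_\epsilon=\kappa^{-1}\log(r_0/2\epsilon).$$
So there are at most $1+T/\tau_\epsilon$ visits.

Second, $\vartheta$ varies by at most $\pi/2$ during a visit. Hence $\Theta_0$ increases by at least $cs-C$ during a visit of duration $s$. Outside the visits $V_\epsilon=V_0$, and $\Theta_0$ increases at a rate of at least $c$.

Third, a ray carried by the linearized flow turns by at most $C$ relative to $E$ during a visit. On $r=\epsilon$ it does not turn at all. For $r>\epsilon$, the line spanned by $Z_\epsilon$ is carried along by the flow. Its angle with the radial direction varies by at most $\pi$, since the sign of the $\vartheta$-component is constant. The radial direction turns by at most $\pi/2$ relative to $E$. Any other transported line never crosses this one, so it turns by at most $\pi$ more. In the same way, a ray turns by at most $\pi$ relative to $E$ on each of the remaining subsegments, where $E$ itself is carried along by the flow.

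By Lemma~\ref{lem:class}, $\Theta-\Theta_0$ lifts to a bounded real function on $M_\epsilon$. Adding up the contributions, we obtain
$$a_T(x,a)-a\;\geq\; cT-C\,(1+T/\tau_\epsilon)-C_\epsilon\qquad\text{for }x\in M_\epsilon,$$
where $C_\epsilon$ does not depend on $x$, $a$ or $T$. Since $\tau_\epsilon\to\infty$ as $\epsilon\to 0$, we may fix $\epsilon$ with $C/\tau_\epsilon<c/2$. The right hand side then tends to infinity with $T$.

It remains to consider the solid tori $\{r\leq\epsilon\}$. On each of them the flow acts by rigid rotations. So $a_T(x,a)-a$ differs by a bounded amount from a linear function of $T$ which is the same for all $(x,a)$. The boundary of the solid torus lies in $M_\epsilon$, so this linear function has positive slope. Therefore $a_T>a$ everywhere once $T$ is large.
\end{proof}

Lemma~\ref{lem:positive} and Proposition~\ref{prop:rotation} together prove Theorem~\ref{thm:flow}.

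\begin{remark}
We do not know whether the condition in Theorem~\ref{thm:flow} is also necessary for $\TB(K)=2g-1$, or whether every hyperbolic $L$-space knot satisfies it.
\end{remark}

\end{document}
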